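# A short proof of Romano's theorem on stable vectors for $F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano proved two facts about the dual first Moy–Prasad quotients of a split group of type $F_4$, with one class of points excluded. Stability is detected by a single invariant polynomial, and stable vectors exist over the residue field whenever they exist over its algebraic closure. We give a short proof that treats all primes at once and uses no coordinates on the representations. Our proof of the first fact works for every split simple group and every rational point, including the excluded ones. The second fact comes from the observation that a projective line over a finite field has at least three points. Its analogue in type $D_4$ is false.

## 1. Introduction

Let $\mathcal G$ be a split, absolutely simple group over a nonarchimedean local field. Let $\mathfrak f$ be the residue field, $p$ its characteristic, and $\mathbb F$ its algebraic closure. Fix an apartment and take a hyperspecial point as its origin. Let $\check\rho$ be the sum of the fundamental coweights.

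A rational point $x$ of the apartment determines a reductive $\mathfrak f$-group $\mathcal G_x$. This group acts on the dual $\check{\mathcal V}_x$ of the first Moy–Prasad quotient of positive depth. A vector is *stable* if, over the algebraic closure, its orbit is closed and its stabilizer is finite. Stable vectors in $\check{\mathcal V}_x$ are the input for Reeder and Yu's construction of supercuspidal representations [RY].

We reprove the main theorem of [Ro].

**Theorem (Romano).** *Let $\mathcal G$ have type $F_4$, and let $x$ be a rational point that is not conjugate to $\check\rho/2$ under the affine Weyl group.*

1. *If $\check{\mathcal V}_x(\mathbb F)$ contains stable vectors, then so does $\check{\mathcal V}_x$.*
2. *There is an invariant polynomial $\Delta_x$ such that $v\in\check{\mathcal V}_x(\mathbb F)$ is stable if and only if $\Delta_x(v)\ne0$.*

Her polynomials are explicit, have integer coefficients, and detect stability over every algebraically closed field. Ours have these properties too.

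### Previous results

In characteristic zero and for large $p$, stable vectors are described by Vinberg theory [Vi], [RLYG, Lemma 13]. The points $x$ for which $\check{\mathcal V}_x(\mathbb F)$ has stable vectors were classified by Reeder and Yu [RY] for large $p$, and by Fintzen and Romano [FR] for all $p$. Before [Ro], the stable vectors themselves were known for all $p$ in examples such as barycenters of alcoves [RY, §2.6] and type $G_2$ (see [FR, §5] and the introduction of [Ro]).

To my knowledge, the proof in [Ro] is the only previous proof of the theorem. It treats $x=\check\rho/m$ separately for $m=3,4,6,8$. In each case it builds a composite of classical discriminants, proves one implication of (2) by a case analysis of cocharacters, and proves the other by reduction to normal forms. For $m=6$, characteristic $2$ needs its own argument. Part (1) is then obtained by evaluating these polynomials, of degree up to $36$, at chosen vectors.

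### What is new

- Theorem A proves (2) for **all** split simple groups and **all** rational $x$, with one determinant formula. In particular it supplies a polynomial for $F_4$ and $x=\check\rho/2$, which was left open in [Ro].
- Proposition B is a criterion, checked over $\mathbb C$, for stable vectors to exist over every prime field. For $F_4$ the check is a degree count. This proves (1).
- Section 6 shows that (1) fails for $D_4$ over $\mathbb F_2$. The introduction of [Ro] asks whether it holds in general.

No result of [Ro] is used. The results we quote are general facts about reductive groups, the list of points $x$ from which [Ro] also starts, and the degrees of the invariants over $\mathbb C$. We do not treat Romano's separate theorem on dual cyclic vectors, or part (1) at the excluded point.

## 2. The integral model

Let $H$ be the Chevalley model of $\mathcal G$ over $\mathbb Z$, with split maximal torus $T$ and Lie algebra $\mathfrak g$. Grade $\mathfrak g$ by $\mathbb Q/\mathbb Z$, putting $\operatorname{Lie}T$ in degree $0$ and the root vector $e_\alpha$ in degree $\alpha(x)$. Let $m$ be the least common denominator of the numbers $\alpha(x)$. Let $r$ be the least positive value of an affine root at $x$, so that $mr\in\mathbb Z$.

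Let $G\subset H$ be the connected split reductive subgroup with maximal torus $T$ and roots $\{\alpha:\alpha(x)\in\mathbb Z\}$. Its Lie algebra is $\mathfrak g_0$, and it acts on
$$V=\operatorname{Hom}(\mathfrak g_r,\mathbb Z).$$
By the standard description of Moy–Prasad quotients, $(\mathcal G_x,\check{\mathcal V}_x)$ is the base change of $(G,V)$ to $\mathfrak f$ (see [FR, §3]). Here $e_\alpha\in\mathfrak g_r$ corresponds to the class of $\varpi^{r-\alpha(x)}e_\alpha$, for a uniformizer $\varpi$. We write $V(K)=V\otimes K$, and $K[V]$ for the ring of polynomials on it.

For a cocharacter $\lambda$ of $T$, let $V_\lambda\subset V$ be the sum of the weight spaces on which $\lambda$ has weight $\ge0$. Only finitely many submodules $V_\lambda$ occur. We use the Hilbert–Mumford criterion [Mu, 1.1] in the following form.

**(HM)** *Over any algebraically closed field $L$, the set of non-stable vectors is $\bigcup_{\lambda\neq0}G(L)\cdot V_\lambda(L)$.*

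The Killing form $\kappa$ identifies $V(\mathbb Q)$ with $\mathfrak g_{-r}(\mathbb Q)$. For $v$ in this space, $(\operatorname{ad}v)^m$ preserves $\mathfrak g_0(\mathbb Q)$. Define
$$D(v)=\det\big((\operatorname{ad}v)^m\mid\mathfrak g_0\big).$$
This is a $G$-invariant polynomial with rational coefficients, homogeneous of degree $m\dim\mathfrak g_0$.

Let $\Delta\in\mathbb Z[V]$ be the positive rational multiple of $D$ whose coefficients are integers with greatest common divisor $1$. If $D=0$, put $\Delta=0$. The identity $\Delta(gv)=\Delta(v)$ holds over $\mathbb Q$, and hence over $\mathbb Z$ because $G$ is flat.

## 3. The polynomial detects stability

**Theorem A.** *For every algebraically closed field $L$, a vector $v\in V(L)$ is stable if and only if $\Delta(v)\neq0$.*

*Proof.* **Step 1: the case $L=\mathbb C$.** This case is essentially known [Vi], [RLYG]. We prove it by the minimal-length argument of Kempf and Ness [KN].

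Suppose $v$ is not stable. By (HM) we may assume $v\in V_\lambda(\mathbb C)$ with $\lambda\ne0$. The limit $v_0=\lim_{t\to0}\lambda(t)v$ is fixed by $\lambda$. So $\operatorname{ad}v_0$ kills the nonzero element $d\lambda(1)\in\mathfrak g_0(\mathbb C)$, and $D(v)=D(v_0)=0$.

Suppose $v$ is stable. Let $a\mapsto -a^*$ be conjugation with respect to a compact real form of $\mathfrak g(\mathbb C)$ adapted to $T$. Then $*$ exchanges opposite root spaces. The Hermitian form $\kappa(a,b^*)$ is positive definite, and $\operatorname{ad}(a^*)$ is the adjoint of $\operatorname{ad}a$.

The orbit of $v$ is closed, so we may assume that $v$ has minimal length in it. Put $a=[v,v^*]$. Then $a\in\mathfrak g_0(\mathbb C)$ and $a^*=a$, so
$$0=\frac{d}{dt}\Big|_{t=0}\|\exp(ta)v\|^2=2\operatorname{Re}\kappa([a,v],v^*)=2\|a\|^2 .$$
Thus $\operatorname{ad}v$ commutes with its adjoint and is diagonalizable. The kernel of $(\operatorname{ad}v)^m$ on $\mathfrak g_0(\mathbb C)$ therefore equals that of $\operatorname{ad}v$. This is the Lie algebra of the stabilizer of $v$, which is zero. Hence $D(v)\neq0$.

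**Step 2: non-stable vectors are zeros of $\Delta$.** For $\lambda\ne0$, Step 1 shows that the restriction of $\Delta$ to $V_\lambda$ is the zero polynomial over $\mathbb Z$. By invariance and (HM), $\Delta$ vanishes on every non-stable vector of $V(L)$.

**Step 3: zeros of $\Delta$ are non-stable.** Given $\lambda\neq0$, choose a Borel subgroup $B\supset T$ of $G$ whose roots are nonnegative on $\lambda$. It preserves $V_\lambda$. Regarding $V$ as an affine space over $\mathbb Z$, we get a closed subscheme
$$\{(gB,v): v\in gV_\lambda\}\subset G/B\times V .$$
Since $G/B$ is projective over $\mathbb Z$, the image of this subscheme in $V$ is closed. The $L$-points of the image form the set $G(L)\cdot V_\lambda(L)$.

Let $J\subset\mathbb Z[V]$ be the ideal of the union of these finitely many images. By (HM), for every $L$, the common zeros of $J$ in $V(L)$ are exactly the non-stable vectors.

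Let $F\in J$. By Step 1, $F$ vanishes at every complex zero of $\Delta$. By the Nullstellensatz, $\Delta$ divides some power $F^n$ in $\mathbb C[V]$, and hence in $\mathbb Q[V]$. By Gauss's lemma it divides $F^n$ in $\mathbb Z[V]$. (If $\Delta=0$, this just says $F=0$.) So every zero of $\Delta$ in $V(L)$ is a common zero of $J$, and is not stable. ∎

This proves part (2) of Romano's theorem. It also shows that the existence of stable vectors in $V(L)$ does not depend on $L$. That consequence is due to Fintzen and Romano, and Steps 2 and 3 build on their ideas. They reduce a primitive polynomial modulo $p$, and they show that non-stability is preserved by reduction [FR, Lemmas 2.1 and 2.2].

## 4. Stable vectors over prime fields

We use three general facts.

**(Quotients)** [MFK, Theorem 1.1 and Appendix to Chapter 1]. For $L$ algebraically closed, $L[V]^G$ is a finitely generated normal domain. The map from $V(L)$ to the $L$-points of $\operatorname{Spec}L[V]^G$ is surjective. Each fibre contains a unique closed orbit, which lies in the closure of every orbit in that fibre.

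**(Lifting)** [FvdK, Proposition 6 and Theorem 12], building on Seshadri [Se]. Every element of $\mathbb F_p[V]^G$ has a positive power that is the reduction of an element of $\mathbb Z[V]^G$. Invariants here, as everywhere, are those of the group scheme.

**(Lang)** [La]. A nonempty homogeneous space for a connected algebraic group over a finite field has a rational point.

Assume that $V(\mathbb C)$ has stable vectors. By Theorem A, the stable vectors then form a nonempty open set in every characteristic. For a field $K$ put
$$C_K=\operatorname{Proj}K[V]^G .$$
This is a geometrically integral, normal, projective variety, and its formation commutes with field extension. There is a surjection $\pi$ onto $C_K$ from the open set of *semistable* vectors, meaning those at which some homogeneous invariant of positive degree is nonzero.

A stable orbit is closed and has the largest possible dimension. It is therefore an entire fibre of the map to $\operatorname{Spec}L[V]^G$. Consequently:

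- $\dim C_K=\dim V-\dim G-1$ for every field $K$;
- stable vectors are semistable, and the fibre of $\pi$ through a stable vector is a single orbit of $G\times\mathbb G_m$, where $\mathbb G_m$ acts by scalars.

Call a geometric point of $C_K$ *good* if it is the image of a stable vector, and *bad* otherwise. The bad points are exactly the images of the non-stable semistable vectors.

**Proposition B.** *Suppose that $V(\mathbb C)$ has stable vectors, and that $C_{\mathbb C}$ is either a point or a curve with at most two bad points. Then $V(\mathbb F_p)$ contains a stable vector for every prime $p$.*

*Proof.* Put $C=C_{\mathbb F_p}$. It suffices to find a good point in $C(\mathbb F_p)$. Indeed, its fibre is a Frobenius-stable orbit of $G\times\mathbb G_m$ consisting of stable vectors, and (Lang) gives a rational vector in it.

If $\dim C=0$, then $C$ is a single rational point, and that point is good.

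Otherwise $C$ is a normal projective curve dominated by an open subset of affine space. By Lüroth's theorem it has genus zero, so it has $p+1\geq3$ rational points. Choose three of them, $c_1,c_2,c_3$, and suppose that all three are bad.

Choose homogeneous $f_1,f_2,f_3\in\mathbb F_p[V]^G$ of positive degree such that $f_i$ vanishes at $c_j$ exactly when $i\neq j$. By (Lifting), after replacing them by powers, we may assume that they are the reductions of homogeneous invariants $F_1,F_2,F_3\in\mathbb Z[V]^G$ of one common degree.

Vanishing at a point of $C_{\mathbb C}$ is one linear condition on
$$F=a_1F_1+a_2F_2+a_3F_3 .$$
So for some nonzero $(a_1,a_2,a_3)\in\mathbb C^3$, the invariant $F$ vanishes at all bad points of $C_{\mathbb C}$. It also vanishes on all vectors that are not semistable. Thus it vanishes on every non-stable complex vector, which gives
$$F|_{V_\lambda}=0\qquad\text{for all }\lambda\neq0 .$$
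These conditions are homogeneous linear equations in the $a_i$ with integer coefficients. They therefore have a solution in integers $a_i$ with greatest common divisor $1$.

For this solution, (HM) shows that $F$ vanishes on every non-stable vector in characteristic $p$. Hence $\sum a_if_i$ vanishes at each $c_j$. This forces $p\mid a_j$ for $j=1,2,3$, a contradiction. ∎

## 5. Type $F_4$: proof of part (1)

We need two known facts about $F_4$.

**(List)** [FR, Theorem 4.2], based on [RLYG, Corollary 14 and Table 6]. Stable vectors exist over an algebraically closed field exactly when $x$ is conjugate under the affine Weyl group to $\check\rho/m$ with $m\in\{2,3,4,6,8,12\}$.

Write $(G_m,V_m)$ for the pair attached to $\check\rho/m$. The roots of $G_m$ are those of height divisible by $m$. The space $V_m(\mathbb C)\subset\mathfrak g(\mathbb C)$ is spanned by the root vectors of height $\equiv-1\pmod m$. In particular it contains a regular nilpotent element, the sum of the negative simple root vectors. So Panyushev's theorem applies.

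**(Degrees)** [Pa, Theorem 3.5; Corollary 3.7 in the arXiv version]. Let $I_2,I_6,I_8,I_{12}$ be basic invariants of the adjoint representation, indexed by degree. Then $\mathbb C[V_m]^{G_m}$ is freely generated by the restrictions of those $I_d$ with $m\mid d$.

Conjugate points give isomorphic representations over $\mathfrak f$, and $\mathbb F_p\subset\mathfrak f$. By (List), it is therefore enough to check the hypothesis of Proposition B for $m=3,4,6,8,12$. The numbers of roots of heights $1,\dots,11$ are $4,3,3,3,3,2,2,1,1,1,1$.

**$m=8,12$.** The invariant ring has one generator, so $C_{\mathbb C}$ is a point.

**$m=4$.** The invariant ring is $\mathbb C[I_8,I_{12}]$, so $C_{\mathbb C}=\mathbb P^1$ with coordinates $(I_8^3:I_{12}^2)$. We have $\dim\mathfrak g_0=4+2(3+1)=12$, so $D$ is a nonzero invariant of degree $48$. It is therefore a quadratic form in $I_8^3$ and $I_{12}^2$. Its zeros are the bad points, so there are at most two of them.

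**$m=3$.** The invariant ring is $\mathbb C[I_6,I_{12}]$, so $C_{\mathbb C}=\mathbb P^1$ with coordinates $(I_6^2:I_{12})$. We have $\dim\mathfrak g_0=4+2(3+2+1)=16$, so $D$ is again nonzero of degree $48$.

The operator $(\operatorname{ad}v)^3$ is skew for $\kappa$, which is nondegenerate on $\mathfrak g_0(\mathbb C)$. Hence $D$ is a nonzero constant times the square of a Pfaffian $P$ of degree $24$. Since $G_3$ is connected and fixes $P^2$, it fixes $P$. Thus
$$P=Q(I_6^2,I_{12})$$
for a nonzero quadratic form $Q$, and there are at most two bad points.

**$m=6$.** Again $C_{\mathbb C}=\mathbb P^1$ with coordinates $(I_6^2:I_{12})$. We have $G_6\subset G_3$ and $V_6(\mathbb C)\subset V_3(\mathbb C)$. By (HM), a vector that is non-stable for $G_6$ is non-stable for $G_3$. So the bad points are among the zeros of the same quadratic form $Q$.

Proposition B applies in every case. This completes the proof of Romano's theorem. ∎

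## 6. Part (1) fails in type $D_4$

The following example is not needed above. It shows that any proof of (1) must use something about the root system.

Take $\mathcal G$ of type $D_4$. Let $x$ be the point where the four outer simple affine roots equal $1/4$ and the central one vanishes. Their gradients $\alpha_1,\dots,\alpha_4$ and $\beta$ satisfy $\sum\alpha_i+2\beta=0$.

The roots of $G$ are $\pm\beta$, and the weights of $V$ are $-\alpha_i$ and $-\alpha_i-\beta$. So $V$ is a sum of four copies of the standard representation of $\mathrm{SL}_2$, and we write $v=(v_1,\dots,v_4)$. A rational cocharacter $\lambda$ amounts to a tuple $(a_1,\dots,a_4;b)$ with $\sum a_i=0$. It acts on the $i$th copy with weights $a_i\pm b$.

Suppose that the $v_i$ are pairwise linearly independent, which is a $G$-invariant condition. If $v\in V_\lambda$, then $a_i\ge|b|$ for at least three indices, and $a_i\geq-|b|$ for the remaining one. Summing gives $b=0$, and then all $a_i=0$. So $v$ is stable by (HM).

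Suppose instead that two components, say $v_1$ and $v_2$, lie on a common line. Using $\mathrm{SL}_2$, move this line to the highest weight line. Then $v\in V_\lambda$ for $\lambda=(-1,-1,1,1;1)$, so $v$ is not stable.

Thus $v$ is stable exactly when its components define four distinct points of $\mathbb P^1$. Such vectors exist over $\overline{\mathbb F}_2$ but not over $\mathbb F_2$.
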